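# Integrality Ratios for Network Design and Cut Problems in the Lasserre Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove negative results for the Lasserre (sum-of-squares) hierarchy applied to the standard linear programming (LP) relaxations of Steiner Forest, Steiner Tree and Multicut.

Our main result concerns the multicommodity flow LPs of the Steiner problems, with both design and flow variables lifted. Every instance with integrality ratio $\rho$ can be turned into instances with $N$ edges whose ratio at level $\Omega(\sqrt N)$ is at least $\rho-\eta$, for any fixed $\eta>0$. Thus $o(\sqrt N)$ levels leave the worst-case ratio unchanged. It remains $2$ for Steiner Forest, and it remains the ratio of the bidirected cut relaxation for Steiner Tree.

The same method applies to every covering LP. For the path LP of Multicut, it gives unit-cost instances with ratio $\Omega(\delta\log N)$ at level $N^{1/2-\delta}$. For fixed $\delta$, this matches the upper bound for the LP itself.

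All the results come from one construction: two groups of Boolean variables whose sums differ by a prescribed fraction, and whose total expected weight barely exceeds that fraction.

## 1 Introduction

In Steiner Forest we are given a graph with nonnegative edge costs and some pairs of vertices, and we seek a cheapest edge set that connects each pair. Steiner Tree is the case where all pairs share a root. In Multicut we seek a cheapest edge set whose removal separates each pair.

Each problem has a standard LP relaxation. The *integrality ratio* of an instance is the optimum divided by the value of the relaxation. The ratio of the relaxation is the supremum over all instances.

For Steiner Forest, the undirected cut LP has ratio $2$ [1, 8]. For Steiner Tree, the bidirected cut relaxation has ratio at least $6/5$ [16] and less than $2$ [2]. Both have equivalent flow formulations of polynomial size. For Multicut, the path LP has ratio $\Theta(\log n)$ [7].

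We ask whether the Lasserre hierarchy can improve any of these ratios.

### 1.1 Lift-and-project hierarchies

The Lasserre hierarchy [12] tightens a 0/1 relaxation by introducing moments for products of variables and requiring certain matrices of moments to be positive semidefinite. At a fixed level, an LP of polynomial size yields a semidefinite program of polynomial size. The hierarchy is at least as strong as those of Sherali–Adams and Lovász–Schrijver [13].

There is reason to expect progress from lifting flow LPs. For Directed Steiner Tree on graphs with $\ell$ layers, Rothvoß [15] showed that $O(\ell)$ levels reduce the ratio to $O(\ell\log k)$, where $k$ is the number of terminals. Friggstad et al. [6] obtained similar bounds from weaker hierarchies.

The closest negative results that we know are the following.

- Grigoriev [9] showed that low levels cannot refute the equation $\sum_i a_i=\alpha$ when $\alpha$ is fractional and far from both ends of its range. We use his functional as a building block.
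- Kurpisz [10] showed that $\Omega(\sqrt M)$ levels are needed to derive $\sum_{i\le M} a_i\ge1$ from $\sum_{i\le M} a_i\ge\varphi$, for fixed $0<\varphi<1$. Kurpisz, Potechin and Wirth [11] proved a matching upper bound. Chebyshev polynomials govern this threshold, and they also drive our proof.
- A recent preprint [3] gives lower bounds for Directed Steiner Tree, for Lasserre over the cut formulation and for Sherali–Adams over the flow formulation. Its construction includes copies that are opened at a random rate. On its instances, Lasserre over the flow formulation is much stronger than those two systems.

### 1.2 Results and their significance

Our main contribution is Theorem 3.1. Given $\varphi\in[0,1]$, it constructs a solution of level $\Omega(\sqrt{\epsilon M})$ on two groups of $M$ Boolean variables. Their sums $A$ and $B$ satisfy
$$A-B=\varphi$$
as an identity, while the expected value of $B$ is at most $\epsilon$. The pair therefore simulates a real variable of value $\varphi$ at nearly its fractional cost. We use an independent pair for each variable, so no loss arises from the number of constraints.

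For covering LPs, it follows that copying each variable $M$ times keeps the level-$t$ value close to the LP value when $M\gg t^2$ (Theorem 4.1). For Multicut, copying means subdividing edges. We obtain a ratio of $\Omega(\delta\log N)$ at level $N^{1/2-\delta}$ (Theorem 4.2).

Flow LPs need more, since conservation is an equation and each flow variable is tied to a design variable. Here the first group carries flow along an edge and the second carries it back. For both the undirected and the bidirected flow LP, $o(\sqrt N)$ levels do not lower the worst-case ratio (Theorem 5.2). This determines the ratio at those levels for Steiner Forest. For Steiner Tree, it shows that the ratio equals that of the bidirected cut relaxation, whatever its value may be.

The results have limits. They concern the formulations in Section 2.1, and the instances are no harder to solve than those from which they are built. They do not cover flow LPs with added bounds on the indegree of each vertex, or formulations of Multicut with 0/1 vertex labels. By [11], the square root in Theorem 3.1 cannot be improved for fixed $\varphi\in(0,1)$ and small fixed $\epsilon$, so substantially higher levels would need different instances.

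## 2 Preliminaries

We write $c(E)=\sum_{e\in E}c_e$, and
$$[\alpha]_j=\alpha(\alpha-1)\cdots(\alpha-j+1),\qquad [\alpha]_0=1.$$
For an instance, $\mathit{opt}$ is its integral optimum and $\mathit{lp}$ is its LP value. All costs are nonnegative.

### 2.1 LP relaxations

A **covering LP** minimizes $\sum_{e\in E}c_ex_e$ over $x\in[0,1]^E$, subject to constraints
$$\sum_{e}g_ex_e\ge g_0,\qquad\text{with all } g_e\ge0.$$
The path LP of Multicut has the constraint $x(P)\ge1$ for each path $P$ that joins a given pair. The cycle LP of Feedback Arc Set and the cut LPs of the Steiner problems are also covering LPs.

For the flow LPs, let $G=(V,E)$ be an undirected graph, possibly with parallel edges, and let $(s_i,t_i)$, $1\le i\le k$, be the pairs. Each edge gives two opposite arcs $a,\bar a$, and each arc has flow variables $f^i_a$. Both LPs impose
$$
f^i(\delta^{out}(v))-f^i(\delta^{in}(v))=
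\begin{cases}1&v=s_i,\\-1&v=t_i,\\0&\text{otherwise.}\end{cases}\tag{1}
$$

- The **undirected flow LP** has a variable $x_e$ of cost $c_e$ for each edge, and constraints $f^i_a+f^i_{\bar a}\le x_e$.
- The **bidirected flow LP** is for Steiner Tree, with every $s_i$ equal to the root. It has a variable $y_a$ of cost $c_e$ for each arc of $e$, and constraints $f^i_a\le y_a$.

All variables lie in $[0,1]$. By the max-flow min-cut theorem, these LPs have the same values as the undirected and bidirected cut relaxations, respectively.

### 2.2 The Lasserre system

Polynomials in Boolean variables are taken modulo the identities $z^2=z$.

**Definition 2.1.** A *pseudo-expectation of order $d$* is a linear functional $\tilde E$ on polynomials of degree at most $2d$ such that $\tilde E[1]=1$ and $\tilde E[p^2]\ge0$ whenever $\deg p\le d$. It *annihilates* an affine function $h$ if $\tilde E[hq]=0$ whenever $\deg q\le2d-1$.

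**Definition 2.2.** Write the constraints of an LP as $g\ge0$, including the bounds on the variables and both halves of each equation. A *feasible solution at level $t$* is a pseudo-expectation of order $t+1$ on all the variables such that
$$\tilde E[gp^2]\ge0$$
for every constraint $g$ and every $p$ of degree at most $t$. The *level-$t$ value* is the minimum of $\tilde E[\text{cost}]$.

The level-$t$ value is at least $\mathit{lp}$. We certify feasibility using two standard facts.

**Fact 2.3.** The product of pseudo-expectations of order $d$ on disjoint sets of variables is a pseudo-expectation of order $d$. It annihilates every affine function annihilated by one of its factors.

*Proof.* Its moment matrix is a principal submatrix of the Kronecker product of the moment matrices of the factors. For the second claim, take $q$ to be a monomial and factor the expectation. ∎

A *literal* is a variable $z$ or its complement $1-z$.

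**Fact 2.4.** Let $\tilde E$ have order $t+1$ on some auxiliary variables, and let it annihilate $h_1,\dots,h_r$. Replace each variable of an LP by $0$ or by an auxiliary variable. Suppose that each constraint becomes the sum of

- a nonnegative constant,
- a nonnegative combination of literals, and
- a linear combination of $h_1,\dots,h_r$.

Then $\tilde E$ induces a feasible solution at level $t$.

*Proof.* The substitution respects $z^2=z$ and does not raise degrees. If $\deg p\le t$ and $\ell$ is a literal, then $\tilde E[\ell p^2]=\tilde E[(\ell p)^2]\ge0$. Also $\tilde E[p^2]\ge0$ and $\tilde E[h_jp^2]=0$. ∎

### 2.3 Polynomials on slices

Let $A=a_1+\dots+a_M$. For an integer $0\le\alpha\le M$, the *slice* $\alpha$ is the set of points of $\{0,1\}^M$ with $A=\alpha$. Define
$$w_j(\alpha)=\frac{[\alpha]_j\,[M-\alpha]_j}{M^j}.$$

We use the harmonic decomposition that underlies Blekherman's theorem on symmetrized squares. See Filmus [4], Filmus and Mossel [5], and Lee, Prakash, de Wolf and Yuen [14]. We have rescaled the basis.

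**Fact 2.5.** Let $M\ge2d$. There is a finite set $\mathcal H$ of polynomials in $a_1,\dots,a_M$, each of degree at most $d$, with the following properties.

1. Every polynomial of degree $i\le d$ equals, on $\{0,1\}^M$, a sum $\sum_h h\cdot s_h(A)$. The sum runs over $h\in\mathcal H$ with $\deg h\le i$, and $\deg s_h\le i-\deg h$.
2. For $h,h'\in\mathcal H$, the average of $hh'$ over the slice $\alpha$ is $w_{\deg h}(\alpha)$ if $h=h'$, and is $0$ otherwise.

## 3 Simulating a fractional variable

Take Boolean variables $a_1,\dots,a_M$ and $b_1,\dots,b_M$, with sums $A$ and $B$.

**Theorem 3.1.** Let $\varphi\in[0,1]$, $0<\epsilon\le1$, $d\ge1$ and $M\ge2^{22}d^2/\epsilon$. There is a pseudo-expectation of order $d$ that annihilates $A-B-\varphi$ and satisfies
$$\tilde E[B]\le\epsilon,\qquad \tilde E[A]\le\varphi+\epsilon.$$

Informally, we would like to set $A=\varphi$ and $B=0$. The corresponding functional is not positive semidefinite, but its negative terms involve falling factorials of degree at least two. We mix in a small amount of mass at large values of $B$. Its cost grows linearly in $B$, whereas its contribution to those terms grows at least quadratically.

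### 3.1 The construction

For real $\alpha,\beta$, define a linear functional on polynomials of degree at most $2d$ by
$$
E_{\alpha,\beta}\Big[\prod_{i\in I}a_i\prod_{j\in J}b_j\Big]
=\frac{[\alpha]_{|I|}}{[M]_{|I|}}\cdot\frac{[\beta]_{|J|}}{[M]_{|J|}}.
$$
This is a product of two of Grigoriev's functionals [9]. For integers $0\le\alpha,\beta\le M$, it is the average over the corresponding pair of slices.

If $\deg q\le2d$, then $E_{\alpha,\beta}[q]$ is a polynomial of degree at most $2d$ in $(\alpha,\beta)$. Since $2d\le M$, a polynomial identity of this degree that holds on $\{0,\dots,M\}^2$ holds for all real $\alpha,\beta$. In particular,
$$
E_{\alpha,\beta}[(A-\alpha)q]=E_{\alpha,\beta}[(B-\beta)q]=0
\qquad(\deg q\le2d-1).\tag{2}
$$

Put $K=2^{18}/\epsilon$, so that $M\ge16Kd^2$. For each $n=2,\dots,d$, let
$$\beta_{n,0}<\dots<\beta_{n,d}$$
be the extremal points of the Chebyshev polynomial $T_d$, mapped affinely from $[-1,1]$ to $[Kn,M/2]$. Let $L_{n,0},\dots,L_{n,d}$ be the Lagrange basis for these points, and set
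$$\lambda_{n,i}=|L_{n,i}(0)|,\qquad \eta_n=2Kn\,(48/K)^n.$$

**Definition 3.2.** Let $\mu$ be the measure with mass $1$ at $0$ and, for each $n$ and $i$, an additional mass $\eta_n\lambda_{n,i}/\beta_{n,i}$ at $\beta_{n,i}$. Let $|\mu|$ be its total mass, and define
$$\tilde E=\frac1{|\mu|}\int E_{\beta+\varphi,\beta}\,d\mu(\beta).$$

### 3.2 Certifying the construction

*Proof of Theorem 3.1.* Clearly $\tilde E[1]=1$. By (2), each $E_{\beta+\varphi,\beta}$ annihilates $A-B-\varphi$, and hence so does $\tilde E$. Lemma 3.4 below gives
$$\tilde E[B]=\frac1{|\mu|}\int\beta\,d\mu\le\epsilon,$$
and therefore $\tilde E[A]\le\varphi+\epsilon$.

It remains to prove positivity. Let $\deg p\le d$. Apply Fact 2.5(1) to both parts of each monomial of $p$. This gives
$$
p=\sum_{h,h'\in\mathcal H}h(a)\,h'(b)\,s_{h,h'}(A,B),
\qquad \deg s_{h,h'}\le d-\deg h-\deg h',
$$
where only pairs with $\deg h+\deg h'\le d$ occur. By Fact 2.5(2),
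$$
E_{\alpha,\beta}[p^2]=\sum_{h,h'}w_{\deg h}(\alpha)\,w_{\deg h'}(\beta)\,s_{h,h'}(\alpha,\beta)^2\tag{3}
$$
for all integers $0\le\alpha,\beta\le M$. Both sides have degree at most $2d$, so (3) holds for all real $\alpha,\beta$.

Substitute $\alpha=\beta+\varphi$ and integrate against $\mu$. By Lemma 3.5 below, each term has a nonnegative integral. Hence $\tilde E[p^2]\ge0$. ∎

The first lemma bounds a polynomial near $0$ by its values at the Chebyshev points.

**Lemma 3.3.** For $2\le n\le d$, we have $\sum_i\lambda_{n,i}\le3^n$. Moreover, if $\deg s\le d$ and $0\le\beta\le n$, then
$$s(\beta)^2\le3^n\sum_i\lambda_{n,i}\,s(\beta_{n,i})^2.$$

*Proof.* The point $0$ lies to the left of all the nodes, so the signs of $L_{n,i}(0)$ alternate with $i$. The mapped Chebyshev polynomial takes the values $\pm1$ alternately at the nodes. Interpolating it at $0$ gives
$$
\sum_i\lambda_{n,i}=T_d(1+u),\qquad
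u=\frac{2Kn}{M/2-Kn}\le\frac{8Kn}{M}.
$$
Since $\cosh y\ge1+y^2/2$, we have
$$
T_d(1+u)\le e^{d\sqrt{2u}}\le e^{4d\sqrt{Kn/M}}\le e^{\sqrt n}\le3^n.
$$

For $0\le\beta\le n$, each linear factor of $L_{n,i}$ is no larger in absolute value at $\beta$ than at $0$. Thus $|L_{n,i}(\beta)|\le\lambda_{n,i}$, and
$$|s(\beta)|\le\sum_i\lambda_{n,i}\,|s(\beta_{n,i})|.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 3.4.** We have $\int\beta\,d\mu\le\epsilon$ and $1\le|\mu|\le2$.

*Proof.* Put $q=144/K\le1/4$. Then $\sum_{n\ge2}nq^n\le4q^2$. By Lemma 3.3,
$$
\int\beta\,d\mu=\sum_n\eta_n\sum_i\lambda_{n,i}
\le2K\sum_{n\ge2}nq^n
\le\frac{8\cdot144^2}{K}\le\epsilon.
$$
Every nonzero point in the support is at least $1$, so $|\mu|\le1+\epsilon$. ∎

**Lemma 3.5.** For $0\le j,l\le d$ and every polynomial $s$ of degree at most $d$,
$$\int w_j(\beta+\varphi)\,w_l(\beta)\,s(\beta)^2\,d\mu(\beta)\ge0.$$

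*Proof.* Put $n=\max(j,l)$ and $r=j+l$, and write
$$g(\beta)=w_j(\beta+\varphi)\,w_l(\beta)=[\beta+\varphi]_j\,[\beta]_l\,R(\beta).$$
The function $R$ is a product of $r$ factors, each of the form $(M-\beta-\varphi-i)/M$ or $(M-\beta-i)/M$ with $0\le i<d$. For $\beta\in[0,M/2]$, which includes the support of $\mu$, each factor lies in $[1/4,1]$.

If $n\le1$, then $g\ge0$ on the support, and we are done. Suppose that $n\ge2$. On $[0,M/2]$ we have three estimates.

- If $\beta\ge n$, then $g(\beta)\ge0$.
- If $\beta<n$, then $|g(\beta)|\le(2n)^r$.
- If $\beta\ge Kn$, then $g(\beta)\ge(\beta/8)^r$, since each factor of the two falling factorials is at least $\beta/2$.

Let $Q=\sum_i\lambda_{n,i}\,s(\beta_{n,i})^2$. By Lemmas 3.3 and 3.4, the points $\beta<n$ contribute at least
$$-2\,(2n)^r\,3^n\,Q.$$
The masses placed at $\beta_{n,0},\dots,\beta_{n,d}$ contribute at least
$$
\sum_i\eta_n\lambda_{n,i}\,\beta_{n,i}^{\,r-1}\,8^{-r}\,s(\beta_{n,i})^2
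\ \ge\ \eta_n\,(Kn)^{r-1}\,8^{-r}\,Q.
$$
All other contributions are nonnegative. Finally, since $r\ge n$ and $K\ge16$,
$$
\frac{\eta_n(Kn)^{r-1}8^{-r}}{2(2n)^r3^n}
=\frac{\eta_n(K/16)^r}{2Kn\,3^n}
\ge\frac{\eta_n(K/16)^n}{2Kn\,3^n}=1.\qquad∎
$$

## 4 Lasserre applied to covering LPs

### 4.1 Certifying a feasible solution

The *$M$-fold copy* of a covering LP replaces each variable $x_e$ by variables $x_{e,1},\dots,x_{e,M}\in[0,1]$. Each copy has the same cost and the same constraint coefficients as $x_e$.

**Theorem 4.1.** Consider a feasible covering LP with value $\mathit{lp}$. If $0<\epsilon\le1$ and $M\ge2^{22}(t+1)^2/\epsilon$, then the level-$t$ value of its $M$-fold copy is at most $\mathit{lp}+\epsilon\,c(E)$.

*Proof.* Let $x^*$ be an optimal solution of the original LP. For each $e$, apply Theorem 3.1 with $d=t+1$ and $\varphi=x^*_e$ to new variables $a_{e,i},b_{e,i}$, with sums $A_e,B_e$. Take the product of these functionals, as in Fact 2.3, and substitute $x_{e,i}=a_{e,i}$.

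A covering constraint becomes
$$
\sum_eg_eA_e-g_0=
\Big(\sum_eg_ex_e^*-g_0\Big)+\sum_eg_eB_e+\sum_eg_e(A_e-B_e-x_e^*).
$$
The three terms have the forms required by Fact 2.4. The bounds on the variables become literals. Hence the solution is feasible at level $t$, and its cost is
$$\sum_ec_e\,\tilde E[A_e]\le\mathit{lp}+\epsilon\,c(E).\qquad∎$$

Suppose that each constraint has the form $x(S)\ge1$. Then choosing a second copy of a variable never helps, so the $M$-fold copy has the same integral optimum as the original.

For the cut LPs of the Steiner problems, the $M$-fold copy is the LP of the graph with $M$ parallel copies of each edge. For Multicut and Feedback Arc Set, it is the LP of the graph with each edge subdivided into $M$ edges, each of the original cost.

### 4.2 Integrality ratios

**Theorem 4.2.** Let $0<\delta<1/2$. Consider a unit-cost instance of Multicut or Feedback Arc Set with $m\ge2$ edges, positive optimum, and LP integrality ratio $\rho$. Some subdivision of it, with $N=m^{O(1/\delta)}$ edges, has ratio at least $\rho/2$ at every level up to $N^{1/2-\delta}$.

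In particular, there are arbitrarily large unit-cost Multicut instances with ratio $\Omega(\delta\log N)$ at these levels.

*Proof.* Set
$$
\epsilon=1/m,\qquad
t=\big\lceil(2^{12}m)^{1/(2\delta)}\big\rceil,\qquad
M=2^{22}m(t+1)^2.
$$
The optimum is positive, so there is a constraint $x(S)\ge1$, and $\mathit{lp}\ge1$. By Theorem 4.1, the subdivided instance has level-$t$ value at most $\mathit{lp}+1\le2\,\mathit{lp}$. Its integral optimum is unchanged.

The number of edges is $N=mM$. We have $N^{1/2}\le2^{12}mt$ and $N^\delta\ge t^{2\delta}\ge2^{12}m$. Therefore $N^{1/2-\delta}\le t$. Also $\log N=O((\log m)/\delta)$.

For the last claim, use the unit-cost expander instances of Garg, Vazirani and Yannakakis [7], which have $\rho=\Omega(\log m)$. ∎

## 5 Lasserre applied to the flow LPs

Let $G^{(L)}$ be obtained from $G$ by replacing each edge with $L$ parallel copies of the same cost. The pairs are kept, so the integral optimum is unchanged.

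### 5.1 Certifying a feasible solution

**Theorem 5.1.** Consider either flow LP on $G$, with $k$ pairs and value $\mathit{lp}$. Let
$$0<\epsilon\le1,\qquad M\ge2^{22}(t+1)^2/\epsilon,\qquad L=4(k+1)M.$$
Then the same LP on $G^{(L)}$ has level-$t$ value at most
$$\mathit{lp}+4(k+1)\,\epsilon\,c(E).$$

*Proof.* Fix an optimal fractional solution on $G$. We first split its use of each edge into *types*. A type $\tau$ consists of an arc $a$ of the edge, a pattern $\sigma\in\{-1,0,1\}^k$, and a weight $\varphi_\tau\in[0,1]$.

**Undirected LP.** Choose one arc $a$ of the edge $e$, and put $\nu_i=f^i_a-f^i_{\bar a}$, so that $|\nu_i|\le x_e$. For $\theta\in(0,x_e]$, define
$$
\sigma_i(\theta)=
\begin{cases}
\operatorname{sign}(\nu_i)&\theta\le|\nu_i|,\\
0&\text{otherwise.}
\end{cases}
$$
At most $k+1$ patterns occur. Each gives a type, whose weight is the length of the set of $\theta$ that produce it.

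**Bidirected LP.** Treat the two arcs of $e$ separately. For an arc $a$ and $\theta\in(0,y_a]$, let $\sigma_i(\theta)=1$ if $\theta\le f^i_a$, and let $\sigma_i(\theta)=0$ otherwise. Define the types and weights as before.

In both cases, the types of an edge have three properties.

1. There are at most $2(k+1)$ of them.
2. Their weights sum to $x_e$, or to $y_a+y_{\bar a}$.
3. Sending $\sigma_i\varphi_\tau$ units along the arc of each type $\tau$ reproduces the net flow of commodity $i$ on the edge.

For each type $\tau$, apply Theorem 3.1 with $d=t+1$ and $\varphi=\varphi_\tau$, using new variables with sums $A_\tau,B_\tau$. Take the product functional. It annihilates every
$$h_\tau=A_\tau-B_\tau-\varphi_\tau.$$

Give each of the $2M$ variables of $\tau$ its own copy of the edge. Property 1 ensures that there are enough copies. Set all variables of unused copies to zero.

Let $\tau$ have arc $a$ and pattern $\sigma$. On the copy belonging to a variable $z$ of the first group, make the following substitutions.

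- Set $x=z$ in the undirected LP, or $y_a=z$ in the bidirected LP.
- Set $f^i_a=z$ when $\sigma_i=1$, and $f^i_{\bar a}=z$ when $\sigma_i=-1$.
- Set every other variable of this copy to zero.

For a variable of the second group, do the same with $a$ and $\bar a$ exchanged.

We now check the hypothesis of Fact 2.4.

A capacity constraint or a bound involves a single copy, so it becomes an affine function of one variable $z$. It holds at $z=0$ and at $z=1$. For the bidirected LP, this uses the fact that patterns have no negative entries. The constraint is therefore a nonnegative combination of $z$ and $1-z$.

Next consider conservation. The copies belonging to $\tau$ carry a net flow of commodity $i$, in the direction of $a$, equal to
$$\sigma_i(A_\tau-B_\tau)=\sigma_i\varphi_\tau+\sigma_ih_\tau.$$
By Property 3, the terms $\sigma_i\varphi_\tau$ satisfy (1). Thus, after substitution, the difference between the two sides of (1) is a linear combination of the $h_\tau$.

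Hence the solution is feasible at level $t$. A type $\tau$ of the edge $e$ costs
$$c_e\,\tilde E[A_\tau+B_\tau]\le c_e(\varphi_\tau+2\epsilon).$$
Summing with Properties 1 and 2 gives the stated bound. ∎

The solution also satisfies $y_a+y_{\bar a}\le1$ on each copy, so this inequality may be added to the bidirected LP.

Parallel edges can be avoided. Subdivide each copy into two edges of half the cost, and give both halves the same substitution. Conservation at the new vertex then holds identically, and the integral optimum is unchanged.

### 5.2 Integrality ratios

**Theorem 5.2.** Consider an instance of either flow LP with integrality ratio $\rho$, and let $\eta>0$. For every $t\ge1$, there is an instance on a simple graph with $N=\Theta(t^2)$ edges whose ratio at level $t$ is at least $\rho-\eta$. The implied constants depend only on the original instance and on $\eta$.

Consequently, at any level $t(N)=o(\sqrt N)$:

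1. the undirected flow LP for Steiner Forest has integrality ratio exactly $2$;
2. the bidirected flow LP for Steiner Tree has exactly the integrality ratio of the bidirected cut relaxation.

*Proof.* Choose $0<\epsilon\le1$ so small that
$$\frac{\mathit{opt}}{\mathit{lp}+4(k+1)\epsilon\,c(E)}\ge\rho-\eta.$$
Apply Theorem 5.1 with $M=\lceil2^{22}(t+1)^2/\epsilon\rceil$, and subdivide the copies. The resulting graph has
$$N=8(k+1)M|E|=\Theta(t^2)$$
edges. This proves the first claim.

If $t(N)=o(\sqrt N)$, then all sufficiently large instances in this family have ratio at least $\rho-\eta$ at level $t(N)$. Since the original instance and $\eta$ are arbitrary, the worst-case ratio at that level is at least the ratio of the LP. The reverse inequality holds because the hierarchy only tightens the LP. This proves item 2.

For item 1, the LP has ratio at most $2$ [1, 8]. For the lower bound, take a unit-cost cycle on $n$ vertices and pair one vertex with each of the others. Setting $x_e=1/2$ on all edges supports the required flows, while the integral optimum is $n-1$. The ratio is at least $2-2/n$. ∎

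## References

[1] A. Agrawal, P. Klein and R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.* 24, 1995.

[2] J. Byrka, F. Grandoni and V. Traub. The bidirected cut relaxation for Steiner tree has integrality gap smaller than 2. *FOCS*, 2024.

[3] Superpolylogarithmic hardness of approximation for directed Steiner tree and node-weighted group Steiner tree. arXiv:2612.31515, 2026.

[4] Y. Filmus. An orthogonal basis for functions over a slice of the Boolean hypercube. *Electron. J. Combin.* 23, 2016.

[5] Y. Filmus and E. Mossel. Harmonicity and invariance on slices of the Boolean cube. *Probab. Theory Related Fields* 175, 2019.

[6] Z. Friggstad, J. Könemann, Y. Kun-Ko, A. Louis, M. Shadravan and M. Tulsiani. Linear programming hierarchies suffice for directed Steiner tree. *IPCO*, 2014.

[7] N. Garg, V. V. Vazirani and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. *SIAM J. Comput.* 25, 1996.

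[8] M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.* 24, 1995.

[9] D. Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. *Comput. Complexity* 10, 2001.

[10] A. Kurpisz. Sum-of-squares bounds via Boolean function analysis. *ICALP*, 2019.

[11] A. Kurpisz, A. Potechin and E. S. Wirth. SoS certification for symmetric quadratic functions and its connection to constrained Boolean hypercube optimization. *ICALP*, 2021.

[12] J. B. Lasserre. An explicit equivalent positive semidefinite program for nonlinear 0-1 programs. *SIAM J. Optim.* 12, 2002.

[13] M. Laurent. A comparison of the Sherali–Adams, Lovász–Schrijver, and Lasserre relaxations for 0-1 programming. *Math. Oper. Res.* 28, 2003.

[14] T. Lee, A. Prakash, R. de Wolf and H. Yuen. On the sum-of-squares degree of symmetric quadratic functions. *CCC*, 2016.

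[15] T. Rothvoß. Directed Steiner tree and the Lasserre hierarchy. arXiv:1111.5473, 2011.

[16] R. Vicari. Simplex based Steiner tree instances yield large integrality gaps for the bidirected cut relaxation. Preprint, 2020.
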